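\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pc}{\widetilde{\mathbb P}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Psym}{\mathcal P_{\mathrm{sym}}}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Op}{\mathcal O}
\newcommand{\ctyp}{c_{\mathrm{ref}}}
\newcommand{\TIS}{\mathsf{TIS}}
\DeclareMathOperator{\atanh}{artanh}

\title[Atypical consensus by counting]{Atypical consensus on random regular graphs: an elementary proof of the conditional limit theorems}
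\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Place i.i.d.\ marks on the vertices of a random $\kappa$-regular graph, and condition a sum over the edges to be atypical. Chen, Lee, Ramanan and Yasodharan showed that the local limits are then translation-invariant splitting Gibbs measures on the $\kappa$-regular tree. For $\pm1$ marks and the sum of products of neighboring marks, they identified the limiting Ising measures and found a phase transition, at consensus $\kappa/(\kappa-1)$, when the marks are unbiased. We give a short, self-contained proof of these theorems. A count of matchings replaces the large deviation principle for marked graphs. One relative entropy identity treats interior and boundary minimizers together, and the Ising phase diagram follows from the convexity of one function of one variable.
\end{abstract}

\maketitle

\section{Introduction}

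\subsection{Background and discussion of results}

What does a random system look like when a rare event occurs? For i.i.d.\ variables on a finite set with an unusually large sum, the answer is classical. Stirling's formula gives the cost of each empirical measure, and the conditioning selects the cheapest one compatible with the event. Once the empirical measure is fixed, one is sampling without replacement, so any few coordinates look independent. This is the Gibbs conditioning principle \cite[Section 7.3]{DZ}.

Chen, Lee, Ramanan and Yasodharan \cite{CLRY} studied the case in which the variables sit on the vertices of a random regular graph and the sum, called the \emph{consensus}, runs over its edges. Their first main result (Theorem \ref{thm:ising} below) finds the conditional local limit for $\pm1$ marks in every regime. Their second (Theorem \ref{thm:general}) shows that, for general marks, all limits are splitting Gibbs measures, possibly on a smaller set of marks. They also rule out this loss of marks for two equally likely spins (Theorem \ref{thm:nondeg}).

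The proof in \cite{CLRY}, which is the only one we know of, starts from the large deviation principle for the component empirical measure, in the form given in \cite{RY}, and from an abstract conditioning theorem \cite{Leo}. The resulting variational problem is reduced from trees to stars and then to edges, and its solutions are lifted back by unimodular extension. Interior minimizers are found with Lagrange multipliers and a result of \cite{DMSS}. Boundary minimizers need a separate analysis, and the Ising problem is solved in four cases.

We prove all three theorems along the classical lines instead. There are three steps.
\begin{enumerate}
\item We condition on the number of edges joining each pair of marks. Stirling's formula gives the cost $J$ of these counts. Given the counts, exploring the graph is again sampling without replacement, so the graph looks locally like a Markov chain on the tree. No rate function on trees is needed.
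\item The function $J$ is convex up to one term, which depends only on the vertex marginal. Freezing that marginal at its optimal value gives the identity \eqref{eq:key}, which shows at once that a minimizer has Gibbs form on its support.
\item For $\pm1$ marks, the constraint set is a segment. In the right coordinate, the derivative of $J$ is convex on the relevant half of it. The minimizer is therefore unique up to a spin flip, and the threshold $\kappa/(\kappa-1)$ is read off from the slope at the origin.
\end{enumerate}
Apart from textbook facts, such as Stirling's formula and the convexity of relative entropy, the only result we quote is the bounded differences inequality.

The tools have earlier sources. The function $J$ is, up to sign, the Bethe functional that governs first moments on random regular graphs \cite{DMSS}; see \cite{BBS,Shr} for its relation to Markov chains on trees and to local limits. The closest precedents for step (1) are the comparisons of planted Ising and Potts models with broadcast processes in \cite{CLMS,CGGRSV,GPY}. We need a version with exponential bounds, uniform in the counts, and obtain it by standard uses of switchings and concentration \cite{McK,Wor}. Step (2) combines the tangent bound that Yuille \cite{Yui} and Heskes \cite{Hes} use to minimize Bethe free energies with Csisz\'ar's Pythagorean identity \cite{Csi}. A one-variable reduction like that of step (3), at fixed temperature rather than fixed consensus, appears in \cite{Can}. The theorems themselves, and the reduction to minimizing $J$ as a statement, are due to \cite{CLRY}.

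\subsection{Outline}
Section \ref{sec:main} states the theorems. Section \ref{sec:red} carries out step (1). Section \ref{sec:min} carries out step (2) and proves the two theorems on general edge potentials. Section \ref{sec:ising} carries out step (3) and proves the Ising theorem.

\subsection{Notation and terminology}
Fix an integer $\kappa\ge2$, a finite set $\X$ and a strictly positive probability measure $\nu$ on $\X$. We write $\Psym$ for the compact set of symmetric probability measures on $\X^2$, and $\pi^o$ for the marginal of $\pi\in\Psym$. Entropy is $H(\mu)=-\sum\mu\log\mu$. Relative entropy is $H(\mu\|w)=\sum\mu\log(\mu/w)$, and we use this notation even if $w$ is not normalized.

Let $T$ be the $\kappa$-regular tree with root $o$, and let $T_r$ be its ball of radius $r$. The \emph{depth-$r$ neighborhood} in a rooted marked graph or multigraph consists of the edges with an end within distance $r-1$ of the root, together with their marked ends, up to isomorphism. If $\rho$ is a law on connected, locally finite, rooted marked graphs, $\rho_r$ denotes the law of this neighborhood. Local weak convergence is metrized by
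\[
d(\rho,\rho')=\sum_{r\ge1}2^{-r}\|\rho_r-\rho'_r\|_{\mathrm{TV}}.
\]
A measure on $\X^T$ is viewed as such a law by forgetting the names of the vertices.

\section{Main results}\label{sec:main}

\subsection{The model and its conditional limits}
For $n>\kappa$ with $\kappa n$ even, let $G_n$ be a uniform simple $\kappa$-regular graph on $\{1,\dots,n\}$. Give its vertices i.i.d.\ marks $X_v$ with law $\nu$, independently of $G_n$. The \emph{component empirical measure} $U_n$ is the law, given the marked graph, of the component of a uniform vertex, rooted at that vertex. The \emph{edge empirical measure} is
\[
\pi_n=\frac1{\kappa n}\sum_u\sum_{v\sim u}\delta_{(X_u,X_v)}\in\Psym .
\]
Fix a symmetric function $h:\X^2\to\R$, with extreme values $h_{\min}$ and $h_{\max}$. The \emph{consensus} of $\pi\in\Psym$, or of a measure on $\X^T$ with edge marginal $\pi$, is
\[
S(\pi)=\kappa\sum_{x,y}\pi(x,y)h(x,y).
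\]
The typical value of $S(\pi_n)$ is $\ctyp=S(\nu\otimes\nu)$. A \emph{level} is a number $c\in[\kappa h_{\min},\kappa h_{\max}]$ other than $\ctyp$. Put
\[
\A(c)=\begin{cases}\{\pi\in\Psym:S(\pi)\ge c\}&\text{if }c>\ctyp,\\ \{\pi\in\Psym:S(\pi)\le c\}&\text{if }c<\ctyp,\end{cases}
\qquad \C_n(c)=\{\pi_n\in\A(c)\}.
\]
Limits in $n$ are taken along those $n$ for which the conditioning event is nonempty.

\begin{definition}[Conditional limits]\label{def:limit}
Given $\C_n(c)$, we say that $U_n$ \emph{lies asymptotically in} a set $\mathcal U$ if, for every open $\Op\supset\mathcal U$, there is $\gamma>0$ such that
\begin{equation}\label{eq:lies}
\limsup_{n\to\infty}\frac1n\log\PP\big(U_n\notin\Op\mid\C_n(c')\big)\le-\gamma
\qquad\text{for all levels $c'$ with }|c'-c|\le\gamma .
\end{equation}
We say that $U_n$ \emph{converges to} $\rho$ if it lies asymptotically in $\{\rho\}$ and
\begin{equation}\label{eq:conv}
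\lim_{c'\to c}\ \lim_{n\to\infty}\PP\big(U_n\in\cdot\mid\C_n(c')\big)=\delta_\rho .
\end{equation}
\end{definition}

The formulation in \cite{CLRY} takes $c'=c\pm\delta$ and lets $\delta\downarrow0$. Ours covers both signs, and also $c'=c$.

Every limit will be a Markov chain on $T$. For $\pi\in\Psym$, let $\rho^\pi$ be the law on $\X^T$ with marginals
\begin{equation}\label{eq:chain}
\rho^\pi(x_{T_r})=\pi^o(x_o)\prod_{v\in T_r\setminus\{o\}}\frac{\pi(x_{\bar v},x_v)}{\pi^o(x_{\bar v})},
\end{equation}
where $\bar v$ is the parent of $v$ and $0/0=0$. Every edge has law $\pi$ under $\rho^\pi$. In particular, \eqref{eq:chain} is at most $\min_v\pi^o(x_v)$. So it is continuous in $\pi$ even where a denominator vanishes, and $\pi\mapsto\rho^\pi$ is continuous.

\subsection{Two-spin systems and the phase transition}\label{sec:two}
In this subsection $\X=\{1,-1\}$, $\nu(1)=p\in(0,1)$ and $h(x,y)=xy$. Thus
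\[
\ctyp=\kappa(2p-1)^2,\qquad \nu(x)\propto e^{Bx},\qquad\text{where } B=\tfrac12\log\tfrac p{1-p}.
\]
For $|t|<1$ put
\begin{equation}\label{eq:g}
g_t(\theta)=\atanh(t\tanh\theta),\qquad\text{so that}\qquad g_t'(\theta)=\frac{t}{1+(1-t^2)\sinh^2\theta}.
\end{equation}
The function $g_t$ is odd and bounded. It is decreasing if $t<0$, and strictly concave on $[0,\infty)$ if $t>0$. Define the \emph{cavity map} and a family of edge measures by
\[
\Gamma_\beta(\theta)=B+(\kappa-1)g_{\tanh\beta}(\theta),\qquad
\pi_{\beta,\theta}(x,y)\propto e^{\beta xy+\theta(x+y)} .
\]
When $\Gamma_\beta(\theta)=\theta$, the chain $\rho^{\pi_{\beta,\theta}}$ is the translation-invariant splitting Ising measure with interaction $\beta$ and field $B$ attached to this fixed point; see \cite[Chapter 12]{Geo}, or Remark \ref{rem:ising} below. Let $\beta_*=\atanh(1/(\kappa-1))$, which is infinite for $\kappa=2$. The counts of fixed points in the next definition follow from the shape of $g_t$.

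\begin{definition}[Ising measures on the tree]\label{def:ising}\leavevmode
\begin{enumerate}
\item If $\beta<0$, then $\Gamma_\beta$ has one fixed point, and it has the sign of $B$. Its measure is $\Phi^\sharp(\beta,B)$.
\item If $\beta>0$ and $B>0$, or if $\beta>\beta_*$ and $B=0$, then $\Gamma_\beta$ has one positive fixed point. Its measure is $\Phi^+(\beta,B)$, and the spin flip of this measure is $\Phi^-(\beta,-B)$.
\item If $B=0$ and $\beta\in(0,\beta_*]$ is finite, the only fixed point is $0$. Its measure is $\Phi^*(\beta,0)$.
\item $\Phi^+(\infty,B)$ and $\Phi^-(\infty,B)$ are the point masses at the constant markings $1$ and $-1$, and $\Phi^\sharp(-\infty,B)$ is the even mixture of the two alternating markings.
\end{enumerate}
\end{definition}

\begin{theorem}[Ising limits; {\cite[Section 2.2.3]{CLRY}}]\label{thm:ising}
Let $c\in[-\kappa,\kappa]\setminus\{\ctyp\}$, with $(\kappa,p,c)\ne(2,\frac12,2)$. The following hold given $\C_n(c)$.
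\begin{enumerate}
\item If $c<\ctyp$, there is exactly one $\beta\in[-\infty,0)$ for which $\Phi^\sharp(\beta,B)$ has consensus $c$, and $U_n$ converges to this measure.
\item If $c>\ctyp$ and $p>\frac12$, there is exactly one $\beta\in(0,\infty]$ for which $\Phi^+(\beta,B)$ has consensus $c$, and $U_n$ converges to this measure. For $p<\frac12$ the same holds with $\Phi^-$.
\item Let $p=\frac12$ and $c>0$.
\begin{enumerate}
\item If $c\le\kappa/(\kappa-1)$, then $U_n$ converges to $\Phi^*(\atanh(c/\kappa),0)$, which has consensus $c$.
\item If $c>\kappa/(\kappa-1)$, there is exactly one $\beta\in(\beta_*,\infty]$ for which $\Phi^+(\beta,0)$ has consensus $c$, and $U_n$ lies asymptotically in $\{\Phi^+(\beta,0),\Phi^-(\beta,0)\}$.
\end{enumerate}
\end{enumerate}
In every case, $|\beta|=\infty$ if and only if $|c|=\kappa$.
\end{theorem}

\begin{remark}[Differences from the printed statement]
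In \cite{CLRY} the field is printed as $\log(p/(1-p))$. The factor $\frac12$ is needed for $\nu(x)\propto e^{Bx}$, and for the identity $\ctyp=\kappa\tanh^2B$ used there. We also allow $c=0$ when $p\ne\frac12$.

At the excluded triple, part (3a) would refer to $\Phi^*(\infty,0)$, which \cite{CLRY} does not define. In fact no deterministic limit exists under $\C_n(2)$. On this event the cycles of $G_n$ carry independent fair signs, and $G_n$ is weighted by $2^{\#\text{cycles}}$. Its cycles are therefore those of a uniform permutation with no cycles of length one or two. One of them is longer than $3n/4$ with probability bounded away from zero, so the mean spin does not concentrate. If one instead lets $c'\uparrow2$ in \eqref{eq:conv}, part (3a) and the continuity of $\pi\mapsto\rho^\pi$ give the limit $\frac12\Phi^+(\infty,0)+\frac12\Phi^-(\infty,0)$.
\end{remark}

\subsection{General spin systems}
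Now let $\X$, $\nu$ and $h$ be arbitrary.

\begin{definition}[Translation-invariant splitting Gibbs measures]
For nonempty $\Y\subseteq\X$ and $\beta\in\R$, let $\TIS(\Y,\beta)$ be the set of laws $\rho$ on $\Y^T$ for which there is a \emph{boundary law} $\ell:\Y\to(0,\infty)$ such that, for all $r\ge1$,
\begin{equation}\label{eq:tis}
\rho(x_{T_r})\propto\prod_{uv\in E(T_r)}e^{\beta h(x_u,x_v)}\prod_{v\in T_{r-1}}\nu(x_v)\prod_{v\in T_r\setminus T_{r-1}}\ell(x_v).
\end{equation}
Let $\mathcal G_\Y(c)$ be the set of measures in $\bigcup_{\beta\in\R}\TIS(\Y,\beta)$ with consensus $c$.
\end{definition}

Normalizing $\ell$, or the restriction of $\nu$ to $\Y$, does not affect \eqref{eq:tis}.

\begin{theorem}[Limits are splitting Gibbs measures; {\cite[Section 2.3.2]{CLRY}}]\label{thm:general}
Let $c\in(\kappa h_{\min},\kappa h_{\max})$ be a level such that $c/\kappa$ is not a value of $h$. Given $\C_n(c)$, the measure $U_n$ lies asymptotically in $\bigcup_{\Y\subseteq\X}\mathcal G_\Y(c)$.
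\end{theorem}

\begin{theorem}[Non-degeneracy for two uniform spins; {\cite[Section 2.3.3]{CLRY}}]\label{thm:nondeg}
Let $|\X|=2$, let $\nu$ be uniform, and let $c\in(\kappa h_{\min},\kappa h_{\max})$ be a level. Given $\C_n(c)$, the measure $U_n$ lies asymptotically in $\mathcal G_\X(c)$.
\end{theorem}

\section{From conditional limits to an optimization over edge measures}\label{sec:red}

We state the reduction first, prove three lemmas on random matchings, and then combine them. Replacing $(h,c)$ by $(-h,-c)$ exchanges the two sides of $\ctyp$, so the proofs in this section and the next assume $c>\ctyp$.

\subsection{The reduction}
For $\pi\in\Psym$ define
\begin{equation}\label{eq:J}
J(\pi)=H(\pi^o\|\nu)+\frac\kappa2H(\pi\|\pi^o\otimes\pi^o)
=\frac\kappa2H(\pi\|\nu\otimes\nu)-(\kappa-1)H(\pi^o\|\nu).
\end{equation}
The first form shows that $J\ge0$, with equality only at $\nu\otimes\nu$. The second shows that $J$ is continuous. Let $R(c)$ be the minimum of $J$ on $\A(c)$, and let $\M(c)$ be the set of minimizers.

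Call $\pi$ an \emph{$n$-type} if the numbers $n_x=n\pi^o(x)$ and $N_{xy}=\kappa n\pi(x,y)$ are integers and every $N_{xx}$ is even. The measure $\pi_n$ is always an $n$-type, and there are $n^{O(1)}$ of them.

\begin{proposition}[Gibbs conditioning]\label{prop:cond}
Let $c$ be a level. If $c\in\{\kappa h_{\min},\kappa h_{\max}\}$, assume that some fixed element of $\M(c)$ is an $n$-type whenever $\C_n(c)$ is nonempty. Then, given $\C_n(c)$, the measure $U_n$ lies asymptotically in $\{\rho^\pi:\pi\in\M(c)\}$.
\end{proposition}

\subsection{The configuration model with a given type}
Attach $\kappa$ half-edges to each vertex and match all half-edges uniformly at random, independently of the marks. Write $\Pc$ for the law of this marked multigraph. Each simple graph arises from $(\kappa!)^n$ matchings, so $\PP=\Pc(\,\cdot\mid\text{simple})$.

Fix an $n$-type $\pi$ and a marking with $n_x$ marks equal to $x$. Let $W_x$ be the set of half-edges at vertices marked $x$. Let $\Omega$ be the set of matchings in which exactly $N_{xy}$ elements of $W_x$ have their partner in $W_y$, for all $x,y$, and let $\Q$ be the uniform law on $\Omega$. Another choice of marking only renames the vertices. So $\Q$ gives the law of $U_n$, and the probability of being simple, under $\Pc(\,\cdot\mid\pi_n=\pi)$.

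The group $\Sigma=\prod_x\mathrm{Sym}(W_x)$ acts transitively on $\Omega$. After some pairs have been revealed, the rest of the matching has a law of the same kind, with the remaining sets $W'_x$ and counts $N'_{xy}$. By symmetry, distinct half-edges $e\in W_x'$ and $f\in W'_y$ are then matched with conditional probability
\begin{equation}\label{eq:rule}
\frac{N'_{xy}}{|W'_x|}\cdot\frac1{|W'_y\setminus\{e\}|}.
\end{equation}

\begin{lemma}[Cost of a type]\label{lem:count}
Uniformly over $n$-types, $\Pc(\pi_n=\pi)=e^{-nJ(\pi)+O(\log n)}$.
\end{lemma}

\begin{proof}
For even $k$ write $k!!=2^{k/2}(k/2)!$, and order $\X$ in any way. An element of $\Sigma$ fixes a matching when it permutes the pairs having the same marks, possibly reversing pairs inside one $W_x$. The stabilizer thus has order $\prod_{x<y}N_{xy}!\prod_xN_{xx}!!$, which determines $|\Omega|$. There are $(\kappa n)!/(\kappa n)!!$ matchings in all, so
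\[
\Pc(\pi_n=\pi)=n!\prod_x\frac{\nu(x)^{n_x}}{n_x!}\cdot
\frac{\prod_x(\kappa n_x)!}{\prod_{x<y}N_{xy}!\prod_xN_{xx}!!}\cdot\frac{(\kappa n)!!}{(\kappa n)!}.
\]
For $k\le\kappa n$, Stirling's formula gives $\log k!=k\log k-k+O(\log n)$ and $\log k!!=\frac12(k\log k-k)+O(\log n)$. The logarithm of the display is therefore
\[
n\Big(-H(\pi^o\|\nu)-\kappa H(\pi^o)+\frac\kappa2H(\pi)\Big)+O(\log n)=-nJ(\pi)+O(\log n).\qedhere
\]
\end{proof}

\begin{lemma}[Cost of being simple]\label{lem:simple}
For each $\eta>0$ there is $C$ such that $\Q(\text{simple})\ge n^{-C}$ for all large $n$ and all $n$-types whose nonzero entries are at least $\eta$.
\end{lemma}

\begin{proof}
A \emph{defect} is a loop or a pair of parallel edges. There are $O(n)$ possible loops and $O(n^2)$ possible parallel pairs. By \eqref{eq:rule} each occurs with probability $O(n^{-1})$ and $O(n^{-2})$, respectively. So, for a constant $k$, at least half of the matchings in $\Omega$ have at most $k$ defects.

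Take such a matching, and an edge $uv$ that belongs to a defect. At least $\eta\kappa n/2$ edges $u'v'$ have $X_{u'}=X_u$ and $X_{v'}=X_v$. Only $O(1)$ of them are loops or have an end equal or adjacent to $u$ or $v$. Choose one of the others, and replace $uv,u'v'$ by $uv',u'v$. The new matching is in $\Omega$ and has fewer defects, since neither new edge belongs to a defect. At most $k$ such switches produce a simple graph. A switch can be undone in at most $(\kappa n)^2$ ways, so each simple matching is produced from $O(n^{2k})$ matchings.
\end{proof}

The case $|\X|=1$ of the lemma gives $\Pc(\text{simple})\ge n^{-C}$. Hence, for every event $A$,
\begin{equation}\label{eq:compare}
\Pc(A\cap\{\text{simple}\})\le\PP(A)\le n^C\,\Pc(A).
\end{equation}

We now use the bounded differences inequality \cite[Lemma 1.2]{McD}: if $Z$ is a function of $k$ independent variables, and changing any one of them changes $Z$ by at most $b$, then $|Z-\mathbb EZ|\ge t$ with probability at most $2\exp(-2t^2/(kb^2))$.

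\begin{lemma}[The type determines the local limit]\label{lem:local}
For each $\varepsilon>0$ there is $\gamma>0$ such that $\Q\big(d(U_n,\rho^\pi)\ge\varepsilon\big)\le e^{-\gamma n}$ for all large $n$ and all $n$-types $\pi$.
\end{lemma}

\begin{proof}
Fix $r$ with $2^{-r}<\varepsilon/2$. Let $\tau$ range over the finitely many marked copies of $T_r$, up to isomorphism, and put $Z_\tau=(U_n)_r(\tau)$. Since $\rho^\pi_r$ is carried by these $\tau$,
\[
d(U_n,\rho^\pi)\le2^{-r}+\sum_\tau|Z_\tau-\rho^\pi_r(\tau)|.
\]
It suffices to show, uniformly in the type, that $\mathbb E_\Q Z_\tau-\rho^\pi_r(\tau)\to0$ and that $Z_\tau$ is exponentially concentrated.

\emph{The mean.} By compactness and the continuity of $\pi\mapsto\rho^\pi$, we may assume that the types converge to some $\xi\in\Psym$. Choose a uniform root and reveal its depth-$r$ neighborhood breadth first, one half-edge at a time. The root has mark $y$ with probability $\xi^o(y)+o(1)$. Only boundedly many pairs are ever revealed. So by \eqref{eq:rule}, if $\xi(y,z)>0$, a half-edge at a vertex marked $y$ leads to a new vertex marked $z$ with probability $\xi(y,z)/\xi^o(y)+o(1)$. Each marking $x_{T_r}$ with $\rho^\xi(x_{T_r})>0$ therefore appears, on distinct vertices, with probability $\rho^\xi(x_{T_r})+o(1)$. These limits sum to one, so all other outcomes have total probability $o(1)$. Thus $\mathbb E_\Q Z_\tau\to\rho^\xi_r(\tau)$.

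\emph{Concentration.} A uniform element of $\Omega$ is the image of a fixed one under a uniform element of $\Sigma$. A uniform permutation of $\{1,\dots,k\}$ is a product of transpositions $(k\ j_k)\cdots(1\ j_1)$, with the $j_i$ independent and $j_i$ uniform on $\{1,\dots,i\}$. This makes the matching a function of $\kappa n$ independent variables. Changing one of them changes the permutation at no more than three points, and so changes the partners of at most six half-edges. At most $6\kappa^r$ vertices see this change in their depth-$r$ neighborhood. The bounded differences inequality, with $b=6\kappa^r/n$, gives
\[
\Q\big(|Z_\tau-\mathbb E_\Q Z_\tau|\ge t\big)\le2\exp\big(-t^2n/(18\kappa^{2r+1})\big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:cond}}
We first find the probability of the conditioning event. Suppose that $c<\kappa h_{\max}$. Mixing a minimizer with a small amount of a positive measure of consensus greater than $c$ shows that
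\begin{equation}\label{eq:open}
R(c)=\inf\{J(\xi):\xi\in\Psym,\ \xi>0,\ S(\xi)>c\}.
\end{equation}
Given such a $\xi$, round each $\kappa n\xi(x,y)$ down to a multiple of $2\kappa$, and add the lost mass to one diagonal entry. All entries are then divisible by $2$ and by $\kappa$, so we obtain $n$-types converging to $\xi$. Lemmas \ref{lem:count} and \ref{lem:simple} and \eqref{eq:compare} give $\PP(\C_n(c))\ge e^{-nJ(\xi)-o(n)}$. If $c=\kappa h_{\max}$, use instead the type provided by the hypothesis. Summing Lemma \ref{lem:count} over types and using \eqref{eq:compare} gives the matching upper bound. The same argument applies at nearby levels, so for $c'=c$ and all levels $c'$ near $c$,
\begin{equation}\label{eq:denominator}
\PP(\C_n(c'))=e^{-nR(c')+o(n)}.
\end{equation}
Moreover $\limsup_{c'\to c}R(c')\le R(c)$. This follows from \eqref{eq:open} if $c<\kappa h_{\max}$, and from the monotonicity of $R$ otherwise.

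Now let $\Op$ be an open set containing the compact set $\mathcal U=\{\rho^\pi:\pi\in\M(c)\}$. Choose $\varepsilon>0$ so that $\Op$ contains the $2\varepsilon$-neighborhood of $\mathcal U$. The set $K=\{\pi:d(\rho^\pi,\mathcal U)\ge\varepsilon\}$ is compact and disjoint from $\M(c)$. Hence, for some $\gamma>0$, we have $J\ge R(c)+2\gamma$ on $K\cap\{S\ge c-\gamma\}$. For all levels $c'$ close enough to $c$ it follows that $J\ge R(c')+\gamma$ on $K\cap\A(c')$. Decrease $\gamma$ so that it also serves in Lemma \ref{lem:local}.

Every $n$-type $\pi\in\A(c')$ then satisfies
\[
\PP(\pi_n=\pi,\ U_n\notin\Op)\le e^{-n(R(c')+\gamma)+O(\log n)}.
\]
For $\pi\in K$ this follows from Lemma \ref{lem:count} and \eqref{eq:compare}. For $\pi\notin K$ we have $J(\pi)\ge R(c')$, and $U_n\notin\Op$ forces $d(U_n,\rho^\pi)\ge\varepsilon$, so Lemma \ref{lem:local} supplies the extra factor $e^{-\gamma n}$. Sum over types and divide by \eqref{eq:denominator} to obtain \eqref{eq:lies}. \qed

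\begin{remark}
By \eqref{eq:denominator}, the left side of \eqref{eq:lies} is the sum of $R(c')$, which is finite and monotone, and another monotone function of $c'$. So its one-sided limits as $c'\to c$, which appear in the formulation of \cite{CLRY}, exist.
\end{remark}

\section{The minimizers are splitting Gibbs measures}\label{sec:min}

\subsection{Characterization of minimizers}
We first show that a minimizer deviates no more than it must, and then find its form.

\begin{lemma}[The constraint is active]\label{lem:active}
Every $\pi\in\M(c)$ has $S(\pi)=c$.
\end{lemma}

\begin{proof}
Draw a pair from $\pi$, and replace each coordinate independently, with probability $\varepsilon$, by a fresh sample from $\nu$. Call the resulting law $\pi_\varepsilon$. Then $\pi_\varepsilon^o=(1-\varepsilon)\pi^o+\varepsilon\nu$. The measures $\pi_\varepsilon$ and $\pi_\varepsilon^o\otimes\pi_\varepsilon^o$ equal $(1-\varepsilon)^2\pi$ and $(1-\varepsilon)^2\pi^o\otimes\pi^o$, respectively, plus the same remainder. Joint convexity of relative entropy, applied to both terms in the first form of \eqref{eq:J}, gives $J(\pi_\varepsilon)\le(1-\varepsilon)J(\pi)$. Also $J(\pi)>0$, because $\nu\otimes\nu\notin\A(c)$. If $S(\pi)>c$, then $\pi_\varepsilon\in\A(c)$ for small $\varepsilon$, which contradicts minimality.
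\end{proof}

\begin{lemma}[Recognizing a splitting Gibbs measure]\label{lem:tis}
Let $\pi\in\Psym$ be carried by $\Y^2$. Suppose that, for some $\beta\in\R$ and $\ell:\Y\to(0,\infty)$,
\[
\pi(x,y)\propto\ell(x)e^{\beta h(x,y)}\ell(y)\quad\text{on }\Y^2,\qquad
\ell^\kappa\propto\nu\,(\pi^o)^{\kappa-1}\quad\text{on }\Y .
\]
Then $\rho^\pi\in\TIS(\Y,\beta)$, with boundary law $\ell$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $\rho^\pi(x_{T_r})=\prod_{uv\in E(T_r)}\pi(x_u,x_v)\prod_{v\in T_{r-1}}\pi^o(x_v)^{1-\kappa}$. Each leaf contributes a factor $\ell$, and each other vertex contributes $\ell^\kappa(\pi^o)^{1-\kappa}\propto\nu$. This is \eqref{eq:tis}.
\end{proof}

\begin{proposition}[Gibbs form of a minimizer]\label{prop:gibbs}
Let $\pi\in\M(c)$, and let $\Y$ be the support of $\pi^o$. If $\min_{\Y^2}h<c/\kappa<\max_{\Y^2}h$, then $\rho^\pi\in\mathcal G_\Y(c)$.
\end{proposition}

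\begin{proof}
Put $\ell=\nu^{1/\kappa}(\pi^o)^{1-1/\kappa}$ on $\Y$. For every $\xi\in\Psym$ carried by $\Y^2$, the second form of \eqref{eq:J} can be rewritten as
\begin{equation}\label{eq:tangent}
J(\xi)=\frac\kappa2H(\xi\|\ell\otimes\ell)-(\kappa-1)H(\xi^o\|\pi^o).
\end{equation}
Indeed, both sides equal $-\frac\kappa2H(\xi)+(\kappa-1)H(\xi^o)-\sum\xi^o\log\nu$.

Take $\xi(x,y)\propto\ell(x)e^{\beta h(x,y)}\ell(y)$ on $\Y^2$. As $\beta\to-\infty$ and $\beta\to\infty$, its consensus tends to $\kappa\min_{\Y^2}h$ and $\kappa\max_{\Y^2}h$. So we can choose $\beta\in\R$ with $S(\xi)=c$. By Lemma \ref{lem:active}, the function $\log(\xi/(\ell\otimes\ell))=\beta h+\text{const}$ has the same mean under $\pi$ and $\xi$. Hence $H(\pi\|\ell\otimes\ell)=H(\pi\|\xi)+H(\xi\|\ell\otimes\ell)$. Applying \eqref{eq:tangent} to $\pi$ and to $\xi$ gives
\begin{equation}\label{eq:key}
J(\pi)-J(\xi)=\frac\kappa2H(\pi\|\xi)+(\kappa-1)H(\xi^o\|\pi^o).
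\end{equation}
The left side is at most zero, so $\pi=\xi$. Lemma \ref{lem:tis} now applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Let $\pi\in\M(c)$, and let $\Y$ be the support of $\pi^o$. By Lemma \ref{lem:active}, $c/\kappa$ is an average of values of $h$ on $\Y^2$. It is not itself a value of $h$, so it lies strictly between the least and the greatest of them. Propositions \ref{prop:gibbs} and \ref{prop:cond} finish the proof. \qed

\subsection{Proof of Theorem \ref{thm:nondeg}}
Write $\X=\{x,y\}$. By the same two propositions, it suffices to show that a point mass, say $\delta_{(x,x)}$, cannot belong to $\M(c)$. If it did, then $R(c)=\log2$ and, by Lemma \ref{lem:active}, $h(x,x)=c/\kappa$. Every positive probability measure $q$ on $\X$ has $J(q\otimes q)=H(q\|\nu)<\log2$, so we only need one with $S(q\otimes q)>c$. Since $c<\kappa h_{\max}$, either $h(y,y)$ or $h(x,y)$ exceeds $h(x,x)$. In the first case take $q$ close to $\delta_y$. In the second take $q(y)=\varepsilon$ small, so that $S(q\otimes q)=c+2\kappa\varepsilon\,(h(x,y)-h(x,x))+O(\varepsilon^2)>c$. \qed

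\section{Two-spin systems with the consensus potential}\label{sec:ising}

We prove Theorem \ref{thm:ising}, in the notation of Section \ref{sec:two}. By flipping all spins we may assume that $p\ge\frac12$, that is, $B\ge0$. By Lemma \ref{lem:active}, $\M(c)$ is the set of minimizers of $J$ on $\{S=c\}$. We show that the chains $\rho^\pi$, $\pi\in\M(c)$, are exactly the measures named in the theorem, and then apply Proposition \ref{prop:cond}.

\subsection{The case $|c|=\kappa$}
If $c=-\kappa$, the only edge measure with consensus $c$ is $\frac12\delta_{(1,-1)}+\frac12\delta_{(-1,1)}$, and its chain is $\Phi^\sharp(-\infty,B)$. The event $\C_n(c)$ forces $n$ to be even, and this measure is then an $n$-type.

If $c=\kappa$, then $\pi$ is carried by the diagonal, and
\[
J(\pi)=\Big(\frac\kappa2-1\Big)H(\pi^o)-\sum_x\pi^o(x)\log\nu(x).
\]
For $p>\frac12$ the only minimizer is $\delta_{(1,1)}$. For $p=\frac12$ we have $\kappa\ge3$ by assumption, and the minimizers are $\delta_{(1,1)}$ and $\delta_{(-1,-1)}$. Both are $n$-types for all $n$, and their chains are $\Phi^\pm(\infty,B)$.

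So Proposition \ref{prop:cond} applies at both ends. No finite $\beta$ gives consensus $\pm\kappa$, because $\pi_{\beta,\theta}$ is positive.

\subsection{The case $|c|<\kappa$}
Let $a=(1+c/\kappa)/2\in(0,1)$, the probability that an edge joins equal spins. The set $\{S=c\}$ is the segment
\[
\pi(1,1)=\frac{a+m}2,\qquad\pi(-1,-1)=\frac{a-m}2,\qquad\pi(1,-1)=\pi(-1,1)=\frac{1-a}2,\qquad|m|\le a,
\]
where $m$ is the mean spin. Comparing entries shows that the points with $|m|<a$ are the measures $\pi_{\beta(\theta),\theta}$, $\theta\in\R$, where
\begin{equation}\label{eq:param}
m=a\tanh2\theta,\qquad e^{2\beta(\theta)}\cosh2\theta=\frac a{1-a}=\frac{\kappa+c}{\kappa-c}.
\end{equation}
The marginal of $\pi_{\beta,\theta}$ is proportional to $e^{\theta x}\cosh(\theta+\beta x)$. We thus have two expressions for the mean spin:
\begin{equation}\label{eq:mean}
\atanh m=g_a(2\theta)=\theta+g_{\tanh\beta(\theta)}(\theta).
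\end{equation}
Along the segment, the derivatives of $H(\pi\|\nu\otimes\nu)$ and $H(\pi^o\|\nu)$ in $m$ are $2\theta-2B$ and $\atanh m-B$. By \eqref{eq:J}, $dJ/dm=\kappa\theta-(\kappa-1)\atanh m-B$. Call this $F(\theta)$. By \eqref{eq:mean},
\begin{equation}\label{eq:F}
F(\theta)=\kappa\theta-(\kappa-1)g_a(2\theta)-B=\theta-\Gamma_{\beta(\theta)}(\theta).
\end{equation}
The first expression will locate the minimizers, and the second will identify them.

\begin{remark}\label{rem:ising}
Since $\pi^o(x)\propto e^{x\atanh m}$, the equation $F(\theta)=0$ says that $\ell(x)=e^{\theta x}$ satisfies $\ell^\kappa\propto\nu(\pi^o)^{\kappa-1}$. Lemma \ref{lem:tis} thus confirms that each fixed point of the cavity map gives a splitting Ising measure with boundary law $e^{\theta x}$.
\end{remark}

\emph{Locating the minimizers.} By \eqref{eq:g}, $F$ is strictly convex on $[0,\infty)$ and tends to $\infty$, with
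\[
F(0)=-B\le0,\qquad F'(0)=\kappa-2(\kappa-1)a=1-\frac{\kappa-1}\kappa\,c .
\]
So there is $\theta_*\ge0$ with $F(\theta_*)=0$ such that $F<0$ on $(0,\theta_*)$ and $F>0$ on $(\theta_*,\infty)$. Furthermore,
\begin{equation}\label{eq:threshold}
\theta_*=0\quad\Longleftrightarrow\quad B=0\ \text{ and }\ c\le\frac\kappa{\kappa-1}.
\end{equation}
As $J$ is continuous, $\theta_*$ gives its only minimizer on $0\le m\le a$. Also $J+Bm$ is even in $m$, since $F+B$ is odd. Hence $\M(c)$ consists of the point $\theta_*$ alone if $B>0$, and of the points $\pm\theta_*$ if $B=0$.

\emph{Identifying the minimizers.} Put $\beta=\beta(\theta_*)$. By \eqref{eq:F}, $\theta_*$ is a fixed point of $\Gamma_\beta$. Thus $\theta_*\ge B$ if $\beta\ge0$, and $0\le\theta_*\le B$ if $\beta\le0$. It follows that
\[
\frac{\kappa+c}{\kappa-c}-\frac{\kappa+\ctyp}{\kappa-\ctyp}=e^{2\beta}\cosh2\theta_*-\cosh2B
\]
has the sign of $\beta$. That is, $\beta$ has the sign of $c-\ctyp$. Definition \ref{def:ising} and \eqref{eq:threshold} now give each part of the theorem.
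\begin{itemize}
\item[(1)] If $c<\ctyp$, then $\beta<0$. The minimizer is unique, since $\theta_*=0$ when $B=0$, and its chain is $\Phi^\sharp(\beta,B)$.
\item[(2)] If $c>\ctyp$ and $B>0$, then $\beta>0$ and $\theta_*>0$, and the chain is $\Phi^+(\beta,B)$.
\item[(3a)] If $B=0$ and $0<c\le\kappa/(\kappa-1)$, then $\theta_*=0$. By \eqref{eq:param}, $\beta=\atanh(c/\kappa)\le\beta_*$, and the chain is $\Phi^*(\beta,0)$.
\item[(3b)] If $B=0$ and $c>\kappa/(\kappa-1)$, then $\Gamma_\beta$ has the positive fixed point $\theta_*$. So $\beta>\beta_*$, and the two chains are $\Phi^\pm(\beta,0)$.
\end{itemize}

\emph{Uniqueness of $\beta$.} Suppose that the measure named in (1), (2) or (3b) also has consensus $c$ at a parameter $\beta'$, which must be finite. Let $\theta'$ be its fixed point. Then $\beta'=\beta(\theta')$, so $F(\theta')=0$ by \eqref{eq:F}. By Definition \ref{def:ising}, $\theta'$ and $\theta_*$ are both positive or both zero. Hence $\theta'=\theta_*$ and $\beta'=\beta$.

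\subsection{Completion of the proof of Theorem \ref{thm:ising}}
Proposition \ref{prop:cond} now gives \eqref{eq:lies} in every case. It remains to check \eqref{eq:conv} when $\M(c)$ gives a single measure $\rho$. At each level $c'$ near $c$, we have found either one minimizer or, when $p=\frac12$, two that are exchanged by the spin flip. By Proposition \ref{prop:cond} at level $c'$, and by flip symmetry in the second case, the law of $U_n$ given $\C_n(c')$ converges to the uniform law on the corresponding one or two chains. So the inner limit in \eqref{eq:conv} exists. By \eqref{eq:lies} at level $c$, this limit is carried by any prescribed neighborhood of $\rho$ once $c'$ is close enough to $c$. This proves \eqref{eq:conv}. \qed

\end{document}
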